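\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\phinorm}[1]{\lVert #1 \rVert_{\varphi}}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\dual}[2]{\langle #1, #2 \rangle}
\newcommand{\phiperp}{\perp_{\varphi}}
\newcommand{\specPnt}{\sigma_{\operatorname{pnt}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of aperiodicity]{An elementary proof of aperiodicity
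for support increasing positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	A theorem of Gl\"uck says that a positive operator on a Banach lattice
	has no unimodular eigenvalue other than $1$ if it is weakly almost periodic
	and if the supports along each positive orbit are eventually increasing.
	We give a one-page proof which needs only a Banach limit
	and basic lattice inequalities.
	It applies the support condition to just two vectors,
	$x^+ \land Tx^-$ and $x^- \land Tx^+$,
	where $x$ is the real part of an eigenvector of the operator $T$.

	The proof works for all power bounded operators.
	A few more lines give the companion theorem for irreducible operators,
	again under weaker assumptions.
	This answers two questions from Gl\"uck's article.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}

A finite Markov chain that can pause in each of its states cannot oscillate:
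apart from $1$, its transition matrix has no eigenvalue on the unit circle $\bbT$.
Gl\"uck \cite{Glueck2022} found an infinite-dimensional form of this fact,
in which the possibility to pause is expressed by the growth of supports.
His proof goes through the structure theory of weakly compact operator semigroups
and the spectral theory of lattice homomorphisms.
The purpose of this note is to show that both can be replaced
by a short computation with a single eigenvector.

\subsection*{Support increasing operators}

For $f \in L^p$ we write $\supp(f)$ for the set where $f$ does not vanish,
and we compare such sets modulo null sets.
On $L^p$-spaces the result reads as follows \cite[Theorem~1.1]{Glueck2022}.

\begin{theorem}[Gl\"uck]
	\label{thm:lp}
	Consider the complex space $L^p = L^p(\Omega,\mu)$,
	where $\mu$ is $\sigma$-finite and $1 \le p < \infty$,
	and a positive, power bounded operator $T$ on it.
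	If every $0 \le f \in L^p$ satisfies $\supp(T^{n-1}f) \subseteq \supp(T^nf)$
	for some $n = n(f) \ge 1$, then $\specPnt(T) \cap \bbT \subseteq \{1\}$.
\end{theorem}

Behind it stands a theorem about weakly almost periodic operators
on general Banach lattices \cite[Theorem~2.1]{Glueck2022}.
Whether power boundedness suffices in that generality
is left open after \cite[Corollary~2.2]{Glueck2022}.
We prove the Banach lattice theorem directly for power bounded operators
(Theorem~\ref{thm:bl}), so the answer is yes.

The idea is easiest to see if $T$ acts on $L^1$ and preserves the integral.
Let $x$ be the real part of an eigenvector for $\lambda \in \bbT$.
The orbit of $x$ keeps returning close to $x$, so it never loses norm;
hence $T^nx^+$ and $T^nx^-$ are disjoint for each $n$.
Any two consecutive iterates of $f = x^+ \land Tx^-$ are then disjoint as well,
and the support condition forces $f = 0$.
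By symmetry, $x$ and $Tx$ nowhere have opposite signs.
Thus $\norm{x + Tx} = 2\norm{x}$, and this leads to $\modulus{1+\lambda} = 2$.
In the general case an invariant positive functional plays the role of the integral.

\subsection*{Irreducible operators and a local support condition}

If $T$ is irreducible, the support condition is needed only on a part of the space.

\begin{theorem}
	\label{thm:lp-irred}
	Let $L^p$ be as in Theorem~\ref{thm:lp},
	let $T$ be a positive, power bounded and irreducible operator on $L^p$,
	and let $S \subseteq \Omega$ be measurable with $\mu(S) > 0$.
	If every $0 \le f \in L^p$ that vanishes outside $S$ satisfies
	$\supp(T^{n-1}f) \subseteq \supp(T^nf)$ for some $n = n(f) \ge 1$,
	then $\specPnt(T) \cap \bbT \subseteq \{1\}$.
\end{theorem}

The case where $n(f) = 1$ for all $f$ is \cite[Theorem~1.2]{Glueck2022};
the general case is raised as a question right after that theorem.
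A version for Banach lattices is given in Theorem~\ref{thm:bl-irred}.

\subsection*{Organization of the article}

Section~\ref{section:everywhere} contains the complete proof of the main theorem.
Section~\ref{section:irreducible} supplies the one extra argument
that is needed for irreducible operators.

\subsection*{Related literature}

The only earlier proof of the main theorem that we know is the one in \cite{Glueck2022}.
It uses the Jacobs--de Leeuw--Glicksberg decomposition
to pass to the range of a positive projection,
equips this range with a Banach lattice structure of its own,
invokes the cyclicity of the point spectrum of lattice homomorphisms
to move the eigenvalue into the second quadrant,
and then follows a cycle of inclusions between four closed ideals.
To reach Theorem~\ref{thm:lp}, a further reduction by weak compactness
of order intervals is required.
None of these steps occurs below, and we use no result of \cite{Glueck2022}.
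We do owe to \cite[proof of Theorem~2.6]{Glueck2022}
the idea of looking at the positive and negative parts
of the real part of an eigenvector.

Three further ingredients are classical.
Producing an invariant positive functional from a unimodular eigenvalue,
and working with the $L^1$-type seminorm that it defines,
is a standard device of Perron--Frobenius theory;
see \cite[Lemma~V.4.8]{Schaefer1974} and \cite[Sections~2 and~3]{Gerlach2013}.
Such a functional also appears in the proof of \cite[Theorem~3.1]{Glueck2022}.
That a contraction preserves the norm along a recurrent orbit
is used, for instance, by Davies \cite{Davies2005}.
Finally, the principle that an overlap of positive functions
causes a loss of $L^1$-norm in their difference underlies
the zero--two law of Ornstein and Sucheston \cite{OrnsteinSucheston1970},
which assumes a uniform overlap of consecutive iterates,
and the theory of operators that overlap supports \cite{Lin2000, Rudnicki1995}.
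What we add is the choice of the test vectors $x^\pm \land Tx^\mp$,
which links these tools to the support condition.

\subsection*{Prerequisites from Banach lattice theory}

Let $E$ be a complex Banach lattice with positive cone $E_+$.
We need only the following basic facts, for which we refer to \cite[Chapter~II]{Schaefer1974}.
The lattice operations are continuous, and
\begin{align}
	\label{eq:lattice}
	\modulus{a-b} = a + b - 2(a \land b),
	\qquad
	a \land (b+c) \le a \land b + a \land c
\end{align}
for all $a,b,c \in E_+$.
A positive operator $T$ on $E$ is bounded, commutes with taking real parts,
and satisfies $\modulus{Tv} \le T\modulus{v}$ for all $v \in E$.
For each non-zero $a \in E_+$ there is a positive functional $\psi \in E'$
with $\dual{\psi}{a} > 0$.

The \emph{principal ideal} $E_b$ of a vector $b \in E_+$ consists of all $v \in E$
such that $\modulus{v}$ is dominated by a multiple of $b$.
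Its closure $\overline{E_b}$ is an ideal, and it lies in every closed ideal that contains $b$.
So the relation $\overline{E_a} \subseteq \overline{E_b}$,
which replaces the inclusion of supports in \cite{Glueck2022},
can be written more briefly as $a \in \overline{E_b}$.

\subsection*{Notational conventions}

All operators are linear, and $\specPnt(T)$ is the set of eigenvalues of $T$.
We call $T$ \emph{power bounded} if $\sup_{n \ge 0} \norm{T^n} < \infty$.
The expression $T^nx^\pm$ always means $T^n(x^\pm)$.
We fix a \emph{Banach limit} $L$, that is, a positive and shift invariant
linear functional on $\ell^\infty$ which maps $(1,1,\dots)$ to $1$.

\section{Support increasing operators on Banach lattices}
\label{section:everywhere}

\subsection{The main theorem}

Here is the general form of Theorem~\ref{thm:lp}.

\begin{theorem}
	\label{thm:bl}
	Let $T$ be a positive, power bounded operator on a complex Banach lattice $E$.
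	If every $f \in E_+$ satisfies $T^{n-1}f \in \overline{E_{T^nf}}$
	for some $n = n(f) \ge 1$, then $\specPnt(T) \cap \bbT \subseteq \{1\}$.
\end{theorem}

In \cite[Theorem~2.1]{Glueck2022} the operator is instead assumed to be
\emph{weakly almost periodic}, which means that its orbits are relatively weakly compact.
Such orbits are bounded, so the operator is power bounded by the Banach--Steinhaus theorem.
Hence Theorem~\ref{thm:bl} contains that result.
It also contains the $L^p$-version:

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
	Let $E = L^p$ and $a,b \in E_+$ with $\supp(a) \subseteq \supp(b)$.
	By dominated convergence, $a \land (kb) \to a$ in norm as $k \to \infty$,
	so $a \in \overline{E_b}$.
	Thus Theorem~\ref{thm:bl} applies.
\end{proof}

\subsection{The proof}

Given a positive functional $\varphi \in E'$, we define a continuous seminorm on $E$
and a symmetric relation on $E_+$ by
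\begin{align*}
	\phinorm{v} := \dual{\varphi}{\modulus{v}}
	\qquad \text{and} \qquad
	a \phiperp b \; :\Longleftrightarrow \; \dual{\varphi}{a \land b} = 0.
\end{align*}
The relation is preserved if $a$ and $b$ are replaced with smaller positive vectors,
and it behaves like disjointness in $L^1$:

\begin{lemma}
	\label{lem:disjoint}
	Let $\varphi \in E'$ be positive and let $a,b,c \in E_+$.
	\begin{enumerate}[label=\upshape(\alph*)]
		\item\label{item:norm}
		One has $a \phiperp b$ if and only if $\phinorm{a-b} = \dual{\varphi}{a+b}$.

		\item\label{item:sum}
		If $a \phiperp b$ and $a \phiperp c$, then $a \phiperp b+c$.

		\item\label{item:ideal}
		If $a \phiperp b$ and $a \in \overline{E_b}$, then $\dual{\varphi}{a} = 0$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	For~\ref{item:norm} and~\ref{item:sum}, apply $\varphi$ to~\eqref{eq:lattice}.
	In~\ref{item:ideal}, we get from~\ref{item:sum} that $a \phiperp kb$
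	for all integers $k \ge 1$.
	So $a \phiperp \modulus{v}$ for all $v \in E_b$,
	and by continuity for all $v \in \overline{E_b}$.
	Now take $v = a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bl}]
	Let $Tz = \lambda z$, where $z \not= 0$ and $\lambda \in \bbT$.

	\emph{Step~1: An invariant functional.}
	Choose a positive $\psi \in E'$ with $\dual{\psi}{\modulus{z}} > 0$.
	As $T$ is power bounded, the formula
	\begin{align*}
		\dual{\varphi}{v} := L\big( (\dual{\psi}{T^kv})_{k \ge 0} \big)
	\end{align*}
	defines a positive functional $\varphi \in E'$.
	For all $v \in E$ we have $\dual{\varphi}{Tv} = \dual{\varphi}{v}$,
	and hence $\phinorm{Tv} \le \phinorm{v}$.
	Moreover, $T^k\modulus{z} \ge \modulus{T^kz} = \modulus{z}$ for all $k$,
	so $\phinorm{z} \ge \dual{\psi}{\modulus{z}} > 0$.

	We multiply $z$ by a unimodular scalar so that the continuous function
	$\alpha \mapsto \phinorm{\re(\alpha z)}$ attains its maximum over $\bbT$ at $\alpha = 1$.
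	Then $x := \re z$ satisfies
	\begin{align}
		\label{eq:max}
		\phinorm{\re(\alpha z)} \le \modulus{\alpha} \, \phinorm{x}
		\qquad \text{for all } \alpha \in \bbC.
	\end{align}
	Since $z = \re z + i \re(-iz)$, it follows that $2\phinorm{x} \ge \phinorm{z} > 0$.

	\emph{Step~2: The iterates of $x^+$ and $x^-$ stay apart.}
	By compactness of the group $\bbT$ there are integers $n_j \to \infty$
	with $\lambda^{n_j} \to 1$, and so $T^{n_j}x = \re(\lambda^{n_j}z) \to x$.
	The non-increasing sequence $(\phinorm{T^nx})_{n \ge 0}$ is therefore constant.
	This means that
	$\phinorm{T^nx^+ - T^nx^-} = \phinorm{x} = \dual{\varphi}{T^nx^+ + T^nx^-}$,
	so Lemma~\ref{lem:disjoint}\ref{item:norm} yields
	\begin{align}
		\label{eq:apart}
		T^nx^+ \phiperp T^nx^-
		\qquad \text{for all } n \ge 0.
	\end{align}

	\emph{Step~3: The test vectors.}
	Let $f := x^+ \land Tx^-$.
	Then $T^{n-1}f \le T^nx^-$ and $T^nf \le T^nx^+$, so~\eqref{eq:apart} gives
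	\begin{align}
		\label{eq:consecutive}
		T^{n-1}f \phiperp T^nf
		\qquad \text{for all } n \ge 1.
	\end{align}
	By assumption, $T^{n-1}f \in \overline{E_{T^nf}}$ for some $n \ge 1$.
	Lemma~\ref{lem:disjoint}\ref{item:ideal} thus shows that
	$\dual{\varphi}{f} = \dual{\varphi}{T^{n-1}f} = 0$, that is, $x^+ \phiperp Tx^-$.
	Exchanging the roles of $x^+$ and $x^-$, we also get $x^- \phiperp Tx^+$.

	\emph{Step~4: Conclusion.}
	By Step~3 and by~\eqref{eq:apart} for $n = 0,1$, we have $a \phiperp b$
	whenever $a \in \{x^+, Tx^+\}$ and $b \in \{x^-, Tx^-\}$.
	So $x^+ + Tx^+ \phiperp x^- + Tx^-$ by Lemma~\ref{lem:disjoint}\ref{item:sum}.
	Lemma~\ref{lem:disjoint}\ref{item:norm} and~\eqref{eq:max} now give
	\begin{align*}
		2\phinorm{x}
		=
		\dual{\varphi}{\modulus{x} + T\modulus{x}}
		=
		\phinorm{x + Tx}
		=
		\phinorm{\re((1+\lambda)z)}
		\le
		\modulus{1+\lambda} \, \phinorm{x}.
	\end{align*}
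	Hence $\modulus{1+\lambda} \ge 2$, and since $\modulus{\lambda} = 1$,
	this implies $\lambda = 1$.
\end{proof}

\begin{remark}
	The test vector has a simple meaning for the rotation
	$(Tv)(\omega) = v(\lambda\omega)$ on $L^1(\bbT)$ with its eigenvector $z(\omega) = \omega$.
	The support of $x^+$ is the right half of the circle,
	and the support of $f = x^+ \land Tx^-$ consists of those points in this half
	which the rotation carries into the left half.
	For $\lambda \not= 1$ this is a non-empty arc which does not meet its rotated copy,
	so $f$ violates the support condition.
\end{remark}

\section{Irreducible operators with a local support condition}
\label{section:irreducible}

A positive operator on $E$ is \emph{irreducible}
if it has no closed invariant ideal besides $\{0\}$ and $E$.
The next theorem extends \cite[Theorem~3.1 and Corollary~3.2]{Glueck2022}.
There, $B$ is a projection band, $n = 1$,
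and either $T$ is weakly almost periodic or $E$ has order continuous norm.

\begin{theorem}
	\label{thm:bl-irred}
	Let $T$ be a positive, power bounded and irreducible operator
	on a complex Banach lattice $E$,
	and let $B \subseteq E$ be a non-zero ideal, not necessarily closed.
	If every $0 \le g \in B$ satisfies $T^{n-1}g \in \overline{E_{T^ng}}$
	for some $n = n(g) \ge 1$, then $\specPnt(T) \cap \bbT \subseteq \{1\}$.
\end{theorem}

\begin{proof}
	Let $\lambda$, $z$ and $\varphi$ be as in the proof of Theorem~\ref{thm:bl}.
	That proof used the support condition only in Step~3,
	to conclude from~\eqref{eq:consecutive} that $\dual{\varphi}{f} = 0$.
	So it suffices to show that every $f \in E_+$ with property~\eqref{eq:consecutive} is zero.

	The closed $T$-invariant ideal $\{v \in E: \, \phinorm{v} = 0\}$ does not contain $z$,
	so it equals $\{0\}$.
	Fix a non-zero vector $0 \le u \in B$.
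	For $k \ge 0$, the vector $g := u \land T^kf$ belongs to $B$,
	and $0 \le g \le T^kf$ together with~\eqref{eq:consecutive}
	gives $T^{n-1}g \phiperp T^ng$ for all $n \ge 1$.
	For $n = n(g)$, Lemma~\ref{lem:disjoint}\ref{item:ideal} yields
	$\phinorm{g} = \dual{\varphi}{T^{n-1}g} = 0$, so $g = 0$.
	Consequently, $f$ lies in
	\begin{align*}
		J := \{v \in E: \; u \land T^k\modulus{v} = 0 \text{ for all } k \ge 0\}.
	\end{align*}
	By~\eqref{eq:lattice} and continuity, $J$ is a closed ideal,
	and it is $T$-invariant because $T^k\modulus{Tv} \le T^{k+1}\modulus{v}$.
	As $u \notin J$, irreducibility gives $J = \{0\}$, and so $f = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp-irred}]
	The functions in $E = L^p$ that vanish outside $S$ form an ideal $B$.
	It is non-zero since $\mu$ is $\sigma$-finite and $\mu(S) > 0$.
	We saw in the proof of Theorem~\ref{thm:lp} that
	$\supp(a) \subseteq \supp(b)$ implies $a \in \overline{E_b}$ for $a,b \in E_+$,
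	so Theorem~\ref{thm:bl-irred} applies.
\end{proof}

\end{document}
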